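\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Convex Hypersurfaces by Periodic Approximation]{Convex Hypersurfaces with Prescribed Curvature in Hyperbolic Space by Periodic Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof, free of boundary derivative estimates, is given of Sui's theorem that a strictly locally convex subsolution yields a smooth complete strictly locally convex surface in $\mathbb{H}^3$ with prescribed scalar curvature and asymptotic boundary. The proof extends to prescribed Gauss curvature in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the asymptotic Plateau type problem for convex hypersurfaces of hyperbolic space. We work in the upper half-space
\[ \mathbb{H}^{n+1}=\{(x,x_{n+1}) \mid x\in\mathbb{R}^n,\ x_{n+1}>0\},\qquad ds^2=\frac{|dx|^2+dx_{n+1}^2}{x_{n+1}^2}, \]
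with $n\ge2$. For a positive function $u$, let $\kappa[u]=(\kappa_1,\ldots,\kappa_n)$ be the hyperbolic principal curvatures of its graph with respect to the upward normal. We call $u$, or its graph, \emph{strictly locally convex} when all $\kappa_i>0$. Given a bounded domain $\Omega\subset\mathbb{R}^n$ with boundary $\Gamma$ and a positive function $\psi\in C^\infty(\mathbb{H}^{n+1})$, we seek a strictly locally convex solution of
\begin{equation}\label{main}
\left\{\begin{aligned} \sigma_n(\kappa[u])&=\psi(x,u) &&\text{in }\Omega,\\ u&=0 &&\text{on }\Gamma,\end{aligned}\right.
\end{equation}
where $\sigma_n(\kappa)=\kappa_1\cdots\kappa_n$ is the Gauss curvature. In $\mathbb{H}^3$ this is the prescribed scalar curvature equation $\sigma_2^{1/2}(\kappa)=\psi^{1/2}$.

For constant $\psi\in(0,1)$, the problem was solved by Labourie \cite{La} in $\mathbb{H}^3$ and by Rosenberg--Spruck \cite{RS} in all dimensions; see \cite{GSS,GSX} for other curvature functions. For variable $\psi$, Sui \cite{Sui} solved it in $\mathbb{H}^3$ in the presence of a subsolution. We make this assumption throughout: there is a function $\underline u\in C^2(\Omega)\cap C^0(\overline\Omega)$, positive and strictly locally convex in $\Omega$, such that
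\begin{equation}\label{sub}
\left\{\begin{aligned} \sigma_n(\kappa[\underline u])&\ge\psi(x,\underline u) &&\text{in }\Omega,\\ \underline u&=0 &&\text{on }\Gamma.\end{aligned}\right.
\end{equation}
Nothing is assumed about the monotonicity of $\psi$ or its behavior at infinity.

The proof in \cite{Sui} has two steps. The first solves Dirichlet problems on the sets $\{\underline u>\epsilon\}$. It requires mixed and double normal second derivative estimates at the boundary, a global curvature estimate, a continuity argument and a degree argument. The second lets $\epsilon\to0$, using a hyperbolic version of the interior estimate of Guan--Qiu \cite{GQ}. The later papers \cite{SS1,SS2,JJ} use the same Dirichlet problems. One could shorten the first step by appealing to Guan's theory of Monge--Amp\`ere equations on non-convex domains \cite{Gu}, but the boundary estimates would only move into the reference.

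We use instead an approximate problem which has no boundary. Choose $R$ with $\overline\Omega\subset(-R/2,R/2)^n$, and regard $\Omega$ as a subset of the flat torus $T=\mathbb{R}^n/(R\mathbb{Z})^n$. We look for an entire periodic graph which is low outside $\Omega$:
\begin{equation}\label{approx}
\left\{\begin{aligned}
\sigma_n(\kappa[u])&=(1-\delta)\,\psi(x,u) &&\text{in }\{x\in\Omega\mid \underline u^2\ge4\delta\},\\
u&>\underline u &&\text{in }\Omega,\\
u^2&\le 10\,\delta &&\text{in }T\setminus\Omega.
\end{aligned}\right.
\end{equation}

\begin{thm}\label{T1}
Assume \eqref{sub}. For every small $\delta>0$, problem \eqref{approx} has a positive strictly locally convex solution $u^\delta\in C^\infty(T)$.
\end{thm}

The last condition in \eqref{approx} is enforced by a penalty term. For a periodic strictly locally convex graph, $u^2+|x|^2$ is convex on all of $\mathbb{R}^n$ and has bounded sublevel sets. The gradient bound is then immediate, and Pogorelov's interior estimate serves as a global one. The same estimate lets us pass to the limit $\delta\to0$, which gives the main theorem of \cite{Sui}.

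\begin{thm}[{\cite[Theorem 1.2]{Sui}}]\label{T2}
Let $n=2$ and assume \eqref{sub}. Then \eqref{main} has a strictly locally convex solution $u\in C^\infty(\Omega)\cap C^0(\overline\Omega)$ with $u\ge\underline u$. Its graph is complete and has asymptotic boundary $\Gamma$.
\end{thm}

Our proof needs no regularity of $\Gamma$ or of the level sets of $\underline u$. The intermediate Dirichlet problem \cite[Theorem 1.1]{Sui} is neither used nor reproved. The only results quoted are Evans--Krylov--Schauder interior regularity and degree theory, both of which are also quoted in \cite{Sui}.

The dimension enters in a single lemma, and replacing that lemma gives more.

\begin{thm}\label{T3}
If $\Gamma$ is of class $C^2$, then Theorem \ref{T2} holds for every $n\ge2$.
\end{thm}

Sui--Sun \cite{SS2} obtained this conclusion, also through a Pogorelov estimate for $u^2+|x|^2$, under the additional hypothesis that \eqref{main} with $\psi=0$ has a locally convex solution in $C^2(\Omega)\cap C^0(\overline\Omega)$.

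Several of our ingredients are borrowed. The use of $u^2$ as the unknown and the convexity of $u^2+|x|^2$ appear in \cite{GSS,Sui}. Lions \cite{Lio} approximated Monge--Amp\`ere Dirichlet problems on convex domains by penalized problems on the whole space, and Berman \cite{Be} used exponential penalties on closed K\"ahler manifolds. Computing a degree among functions above a subsolution goes back to Caffarelli--Nirenberg--Spruck \cite{CNS}. Lemmas \ref{Pog} and \ref{sep2} are classical in substance, and their proofs are included for completeness. What we add is the periodic formulation, which reduces Theorem \ref{T2} to these two lemmas.

Section 2 rewrites the problem as a Monge--Amp\`ere equation, and Section 3 contains the second order estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6, which is not needed for Theorem \ref{T2}, proves Theorem \ref{T3}.

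\section{Periodic vertical graphs}

With $W=\sqrt{1+|Du|^2}$, the hyperbolic metric and second fundamental form of the graph of $u$ are given by the standard formulae
\[ g_{ij}=\frac{\delta_{ij}+u_iu_j}{u^2},\qquad h_{ij}=\frac{\delta_{ij}+u_iu_j+uu_{ij}}{u^2W}. \]
Throughout the paper we write
\[ v=\frac{u^2}{2},\qquad \underline v=\frac{\underline u^2}{2},\qquad w=v+\frac{|x|^2}{2}. \]
The numerator of $h_{ij}$ is $\delta_{ij}+v_{ij}=w_{ij}$. Thus $u$ is strictly locally convex exactly when $I+D^2v>0$, and we then call $v$ \emph{admissible}. Since $\sigma_n(\kappa)=\det h/\det g=W^{-n-2}\det(I+D^2v)$, the equation in \eqref{main} becomes
\begin{equation}\label{MA}
\det(I+D^2v)=\Psi(x,v,Dv),\qquad \Psi(x,z,p)=\psi(x,\sqrt{2z})\Big(1+\frac{|p|^2}{2z}\Big)^{\frac{n+2}{2}}.
\end{equation}
Likewise, \eqref{sub} gives $\det(I+D^2\underline v)\ge\Psi(x,\underline v,D\underline v)$. All we shall use about $\Psi$ is that it is smooth and positive on $\Omega\times(0,\infty)\times\mathbb{R}^n$.

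Functions on $T$ are identified with periodic functions on $\mathbb{R}^n$.

\begin{lemma}\label{Lip}
Every admissible $v\in C^2(T)$ satisfies $|Dv|\le L:=\sqrt n\,R$.
\end{lemma}

\begin{proof}
On a line parallel to the $x_i$-axis, periodicity gives a zero of $v_i$ within distance $R$ on each side of any point. As $v_{ii}>-1$, it follows that $|v_i|\le R$.
\end{proof}

\section{Second order estimates}

In this section we consider an equation
\begin{equation}\label{gen}
\log\det D^2w=H(x,w,Dw),\qquad D^2w>0,
\end{equation}
with $H$ smooth. By \emph{bounds for $H$} we mean bounds for $H$ and finitely many of its derivatives at the points $(x,w(x),Dw(x))$. The following estimate is Pogorelov's \cite{Po}; see also \cite[Section 17.6]{GT}.

\begin{lemma}\label{Pog}
Let $U\subset\mathbb{R}^n$ be bounded and open, and let $w\in C^4(\overline U)$ solve \eqref{gen}. Let $\ell$ be an affine function with $w<\ell$ in $U$ and $w=\ell$ on $\partial U$. Then
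\[ (\ell-w)\,|D^2w|\le C\quad\text{in }U, \]
where $C$ depends only on $n$, the $C^1(\overline U)$ norms of $w$ and $\ell$, and bounds for $H$.
\end{lemma}

\begin{proof}
Subtracting $\ell$ and changing $H$ accordingly, we may assume $\ell=0$. For a constant $\beta>0$, the function
\[ \Phi=\log(-w)+\log w_{\xi\xi}+\frac\beta2|Dw|^2,\qquad x\in U,\quad|\xi|=1, \]
attains its maximum. Rotate the coordinates so that, at the maximum, $\xi=e_1$ and $D^2w=\operatorname{diag}(\lambda_1,\ldots,\lambda_n)$. It is enough to bound $X=|w|\lambda_1$ at this point, and we may assume $\lambda_1\ge1$. There we have
\begin{equation}\label{crit}
\frac{w_{11j}}{\lambda_1}=-\frac{w_j}{w}-\beta w_j\lambda_j .
\end{equation}
Let $\mathcal L=\sum\lambda_i^{-1}\partial_{ii}-\sum H_{p_i}\partial_i$. Then $|\mathcal Lw|\le C$, and differentiating \eqref{gen} once and twice gives
\[ |\mathcal Lw_k|\le C,\qquad \mathcal Lw_{11}\ge\sum_{i,j}\frac{w_{1ij}^2}{\lambda_i\lambda_j}-C\lambda_1^2 . \]
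Hence, with $C$ independent of $\beta$,
\[ 0\ge\mathcal L\Phi\ge-\frac{C}{|w|}-\sum_j\frac{w_j^2}{\lambda_jw^2}
+\sum_{i,j}\frac{w_{1ij}^2}{\lambda_1\lambda_i\lambda_j}-\sum_i\frac{w_{11i}^2}{\lambda_1^2\lambda_i}-C\lambda_1+\beta(\lambda_1-C). \]
In the double sum, the terms with $j=1$ cancel the sum that follows. By \eqref{crit}, the terms with $i=1$, $j\ge2$ contribute
\[ \sum_{j\ge2}\frac1{\lambda_j}\Big(\frac{w_j}{w}+\beta w_j\lambda_j\Big)^2\ge\sum_{j\ge2}\frac{w_j^2}{\lambda_jw^2}-\frac{C\beta}{|w|}. \]
The other terms of the double sum are nonnegative, so
\[ (\beta-C)\lambda_1\le C\beta+\frac{C(1+\beta)}{|w|}+\frac{C}{\lambda_1w^2}. \]
Take $\beta=C+1$ and multiply by $\lambda_1w^2$. This gives $X^2\le C'(X+1)$, which bounds $X$.
\end{proof}

We combine this with the Evans--Krylov and Schauder interior estimates \cite[Theorem 17.14, Lemma 17.16 and Chapter 6]{GT}, in the following form.

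\smallskip
\noindent\textbf{(R)} \emph{If $w\in C^4(B_{2\rho})$ solves \eqref{gen} and $K^{-1}I\le D^2w\le KI$, then $w$ is smooth. For each $k$, the norm $\|w\|_{C^k(B_\rho)}$ is bounded in terms of $n$, $k$, $\rho$, $K$, $\|w\|_{C^1(B_{2\rho})}$ and bounds for $H$.}
\smallskip

Suppose that, in Lemma \ref{Pog}, $\ell-w\ge\eta>0$ on a ball $B_{2\rho}\subset U$. There $D^2w$ is bounded above, and hence also below, since its determinant is $e^H$. By (R),
\begin{equation}\label{all}
D^2w\ge C^{-1}I\ \text{ in }B_\rho,\qquad \|w\|_{C^k(B_\rho)}\le C_k\ \text{ for all }k,
\end{equation}
with constants depending only on $k$, $\eta$, $\rho$ and the quantities listed in Lemma \ref{Pog}.

\section{Existence of periodic solutions to \eqref{approx}}

Fix a small $\delta\in(0,1)$; constants in this section may depend on $\delta$. Extend $\underline v$ by zero to a continuous function on $T$, and set
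\[ b=\max\{\underline v,\delta\},\qquad A=\max_T\underline v . \]
Choose $\chi\in C^\infty(T)$ with $0\le\chi\le1$, supported in $\{\underline v>\delta\}$ and equal to $1$ on $\{\underline v\ge2\delta\}$. For $t\in[0,1]$ put
\[ \varphi_t=3\delta+A(1-t+t\chi). \]
Where $\chi=1$ we have $\varphi_t=3\delta+A$, and elsewhere $b\le2\delta$. Therefore
\begin{equation}\label{gap}
\varphi_t\ge b+\delta\quad\text{on }T.
\end{equation}
We consider on $T$ the equations
\begin{equation}\label{Et}
\det(I+D^2v)=t\chi\,(1-\delta)\Psi(x,v,Dv)+(1-t\chi)\,e^{\Lambda(v-\varphi_t)},
\end{equation}
whose right side is smooth and positive for $v>0$.

To fix $\Lambda$, choose $c\in(0,1]$ such that $\det(I+D^2\underline v)\ge c$ on the compact set $\{\underline v\ge\delta\}\subset\Omega$. Choose $r>0$ smaller than $R/2$, $\delta/L$ and $\operatorname{dist}(\operatorname{supp}\chi,T\setminus\Omega)$. Then take $\Lambda>0$ so large that
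\begin{equation}\label{Lam}
e^{-\Lambda\delta}<c,\qquad e^{\Lambda\delta/n}\,|B_r|>|T| .
\end{equation}
Fix also $\alpha\in(0,1)$.

\begin{lemma}\label{apriori}
There is a constant $K$, independent of $t\in[0,1]$, such that every admissible solution $v\in C^{4,\alpha}(T)$ of \eqref{Et} with $v\ge b$ satisfies
\begin{enumerate}
\item[(i)] $v>b$ on $T$;
\item[(ii)] $v\le\varphi_t+2\delta$ on $T\setminus\Omega$;
\item[(iii)] $I+D^2v>K^{-1}I$ and $\|v\|_{C^{4,\alpha}(T)}<K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $v(x)=b(x)$, and let $m=\det(I+D^2v(x))$. If $\underline v(x)\ge\delta$, then $v$ touches $\underline v$ from above at $x$. At this point $v=\underline v$, $Dv=D\underline v$ and $D^2v\ge D^2\underline v$, so $m\ge c$ and $m\ge\Psi(x,v,Dv)$. If $\underline v(x)<\delta$, then $\chi(x)=0$ and $v(x)=\delta=\min v$, so $m\ge1\ge c$.

In both cases $e^{\Lambda(v-\varphi_t)}\le e^{-\Lambda\delta}<m$ at $x$, by \eqref{gap} and \eqref{Lam}. Also $(1-\delta)\Psi<m$ at $x$ unless $\chi(x)=0$. Thus the right side of \eqref{Et} is a convex combination of numbers less than $m$, a contradiction.

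(ii) Suppose the inequality fails at $x\in T\setminus\Omega$. On $B_r(x)$ we have $\chi=0$ and $\varphi_t$ is constant, so $v-\varphi_t\ge2\delta-Lr\ge\delta$ there by Lemma \ref{Lip}. By \eqref{Et} and the arithmetic-geometric mean inequality,
\[ e^{\Lambda\delta/n}|B_r|\le\int_T\det(I+D^2v)^{1/n}\le\int_T\Big(1+\frac{\Delta v}{n}\Big)=|T|, \]
contrary to \eqref{Lam}.

(iii) By (ii) and Lemma \ref{Lip}, we have $\delta\le v\le M$ and $|Dv|\le L$, with $M$ independent of $t$ and $v$. The function $w=v+|x|^2/2$ solves an equation of the form \eqref{gen} on $\mathbb{R}^n$. Take the constant $\ell=M+2L^2+1$ and let $U=\{w<\ell\}$. Then $U\subset B_{\sqrt{2\ell}}(0)$, so the $C^1$ norm of $w$ and the bounds for $H$ on $U$ are independent of $t$ and $v$. Moreover $\ell-w\ge1$ on $B_{2L}(0)$. Hence \eqref{all} holds on $B_L(0)$, which contains a period cube.
\end{proof}

We use the degree theory of Li \cite{Li} in the following form.

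\smallskip
\noindent\textbf{(D)} \emph{Let $\mathcal O\subset C^{4,\alpha}(T)$ be bounded and open. Let $\mathcal M_t(v)=F(t,x,v,Dv,D^2v)$, with $F$ smooth, be uniformly elliptic on $\overline{\mathcal O}$ and have no zero on $\partial\mathcal O$, for $0\le t\le1$. Suppose that $\mathcal M_0$ has exactly one zero in $\mathcal O$, and that its linearization there is an isomorphism $C^{4,\alpha}(T)\to C^{2,\alpha}(T)$. Then $\deg(\mathcal M_t,\mathcal O,0)=\pm1$ for all $t$, and so $\mathcal M_1$ has a zero in $\mathcal O$.}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\mathcal M_t(v)$ be the left side of \eqref{Et} minus the right side, and let
\[ \mathcal O=\{v\in C^{4,\alpha}(T)\mid v>b,\ \ I+D^2v>K^{-1}I,\ \ \|v\|_{C^{4,\alpha}(T)}<K\}. \]
Functions in $\overline{\mathcal O}$ satisfy $v\ge\delta$, so the singularity of $\Psi$ at $z=0$ can be cut off without changing $\mathcal M_t$ on $\overline{\mathcal O}$. The operators are uniformly elliptic on $\overline{\mathcal O}$, and by Lemma \ref{apriori} they have no zero on $\partial\mathcal O$.

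For $t=0$ the equation is $\det(I+D^2v)=e^{\Lambda(v-\varphi_0)}$, with $\varphi_0=3\delta+A$ constant. For an admissible solution the determinant is at most $1$ at a maximum point and at least $1$ at a minimum point, so $v\equiv\varphi_0$. This solution lies in $\mathcal O$ by \eqref{gap} and Lemma \ref{apriori}, and the linearization at it is the invertible operator $\Delta-\Lambda$.

By (D), equation \eqref{Et} with $t=1$ has a solution $v\in\mathcal O$. It satisfies $v>b\ge\underline v$, and $v\le5\delta$ on $T\setminus\Omega$ by Lemma \ref{apriori}(ii). On $\{\underline v\ge2\delta\}$ the penalty term vanishes. Hence $u^\delta=\sqrt{2v}$ solves \eqref{approx}.
\end{proof}

\section{Interior estimates for prescribed scalar curvature in $\mathbb{H}^3$}

The functions $(u^\delta)^2/2$ are $L$-Lipschitz by Lemma \ref{Lip}, and lie between $0$ and $5\delta$ on $T\setminus\Omega$. Hence, along some sequence $\delta_j\to0$, the functions $v^j=(u^{\delta_j})^2/2$ converge uniformly on $T$ to a Lipschitz function $v$ with
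\begin{equation}\label{lim}
v\ge\underline v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\Gamma .
\end{equation}
The functions $w^j=v^j+|x|^2/2$ and their limit $w$ are convex on all of $\mathbb{R}^n$.

Let $E\subset\Omega$ be compact. For large $j$ we have
\begin{equation}\label{Ej}
\det D^2w^j=(1-\delta_j)\Psi(x,v^j,Dv^j)\quad\text{on }E,
\end{equation}
and $(x,v^j,Dv^j)$ stays in a fixed compact subset of $\Omega\times(0,\infty)\times\mathbb{R}^n$ for $x\in E$. So \eqref{Ej} has the form \eqref{gen}, with bounds for $H$ on $E$ independent of $j$. In particular,
\begin{equation}\label{low}
\det D^2w^j\ge c_E>0\quad\text{on }E.
\end{equation}

So far $n$ has been arbitrary. To apply Lemma \ref{Pog} we need an affine function which cuts off a piece of the graph of $w$ away from $\Gamma$. In the plane this comes from the strict convexity theorem of Alexandrov \cite{Al} and Heinz \cite{He}, for which we give a known elementary argument (compare \cite[Remark 3.2]{TW}).

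\begin{lemma}\label{sep2}
Let $n=2$. For each $x_0\in\Omega$ there is an affine function $\ell$ with
\begin{equation}\label{sep}
\ell(x_0)>w(x_0),\qquad \ell<w\ \text{ on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_0$ be a supporting affine function of $w$ at $x_0$. If $w>\ell_0$ on $\Gamma$, we add a small positive constant to $\ell_0$ and are done. Otherwise, by convexity, $w=\ell_0$ on a segment issuing from $x_0$. Choose Euclidean coordinates and $a>0$ so that the rectangle $E=[-2a,2a]\times[0,a]$ lies in $\Omega$ and has its lower side on this segment.

Put $f=w^j-\ell_0$. On $E$ we have $|Df|\le C$ and $|f|\le C(x_2+\epsilon_j)$, where $0<\epsilon_j\to0$ and $C$ denotes constants independent of $j$. Convexity in $x_1$ gives
\[ \int_{-a}^af_{11}\,dx_1\le\frac{f(2a,x_2)-f(a,x_2)}{a}+\frac{f(-2a,x_2)-f(-a,x_2)}{a}\le C(x_2+\epsilon_j). \]
By \eqref{low}, $f_{11}f_{22}\ge c_E$. The Cauchy--Schwarz inequality then yields
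\[ 4a^2c_E\le\Big(\int_{-a}^a\sqrt{f_{11}f_{22}}\,dx_1\Big)^2\le C(x_2+\epsilon_j)\int_{-a}^af_{22}\,dx_1 . \]
Divide by $x_2+\epsilon_j$ and integrate over $0\le x_2\le a$:
\[ \log\Big(1+\frac a{\epsilon_j}\Big)\le C\int_{-a}^a\big(f_2(x_1,a)-f_2(x_1,0)\big)\,dx_1\le C . \]
This is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $x_0\in\Omega$ and take $\ell$ as in \eqref{sep}. For small $\eta,\rho>0$, the set $E=\{x\in\overline\Omega\mid w\le\ell+\eta\}$ is a compact subset of $\Omega$, and $\ell-w\ge2\eta$ on $B_{2\rho}(x_0)\subset\Omega$. For large $j$, the open set
\[ U_j=\{x\in\Omega\mid w^j<\ell\} \]
is contained in $E$, so $w^j=\ell$ on $\partial U_j$. Also $\ell-w^j\ge\eta$ on $B_{2\rho}(x_0)$. Lemma \ref{Pog} applies to \eqref{Ej} on $U_j$, and \eqref{all} holds for $w^j$ on $B_\rho(x_0)$ with constants independent of $j$.

Since $x_0$ was arbitrary, $v^j\to v$ in $C^\infty_{\rm loc}(\Omega)$, and $v$ is an admissible solution of \eqref{MA}. By \eqref{lim}, $u=\sqrt{2v}$ belongs to $C^\infty(\Omega)\cap C^0(\overline\Omega)$ and is a strictly locally convex solution of \eqref{main} with $u\ge\underline u$. As $u$ is positive in $\Omega$ and vanishes on $\Gamma$, its graph is a closed subset of $\mathbb{H}^{n+1}$ with asymptotic boundary $\Gamma$. Being properly embedded, it is complete.
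\end{proof}

\section{Prescribed Gauss curvature in $\mathbb{H}^{n+1}$}

The proof of Theorem \ref{T2} used $n=2$ only to obtain \eqref{sep}. Theorem \ref{T3} therefore follows from the next lemma. Its proof adapts the familiar principle that regular boundary values force strict convexity; see \cite{TU,Ca} for convex Euclidean domains, and \cite{Sm} for singular sets of constant curvature hypersurfaces in $\mathbb{H}^{n+1}$. Here $\Omega$ need not be convex, because $w$ is convex on all of $\mathbb{R}^n$.

\begin{lemma}
Let $n\ge2$ and let $\Gamma$ be of class $C^2$. For each $x_0\in\Omega$ there is an affine function $\ell$ satisfying \eqref{sep}.
\end{lemma}

\begin{proof}
Suppose not. The convex hull of $\{(y,s)\mid y\in\Gamma,\ s\ge w(y)\}$ is closed. A hyperplane strictly separating it from $(x_0,w(x_0))$ cannot be vertical, since $x_0$ lies in the convex hull of $\Gamma$, and so would give \eqref{sep}. Hence this point belongs to the hull: there are finitely many $a_i\in\Gamma$ and $\mu_i>0$ with
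\[ \sum\mu_i=1,\qquad x_0=\sum\mu_ia_i,\qquad w(x_0)\ge\sum\mu_iw(a_i). \]
Let $\ell_0$ be a supporting affine function of $w$ at $x_0$, and put $f=w-\ell_0\ge0$. Then $f$ vanishes at each $a_i$, and so on their convex hull. In particular, $f(x_0+s(a_1-x_0))=0$ for small $|s|$.

On $\Gamma$, the function $f$ agrees with the convex quadratic $q=|x|^2/2-\ell_0$. Thus $a_i$ is a minimum point of $q|_\Gamma$. It follows that $Dq(a_i)$ is normal to $\Gamma$, and that $f(y)\le C|y-a_i|^2$ for $y\in\Gamma$ near $a_i$. Moreover
\[ Dq(a_i)\cdot(a_i-x_0)\ge q(a_i)-q(x_0)=v(x_0)>0, \]
so $a_i-x_0$ is transversal to $\Gamma$ at $a_i$. By the implicit function theorem, for small $\xi\in\mathbb{R}^n$ there are $s_i=1+O(|\xi|)$ such that
\[ y_i=x_0+\xi+s_i(a_i-x_0)\in\Gamma . \]
Since $\sum(\mu_i/s_i)(y_i-x_0-\xi)=0$, the point $x_0+\xi$ is a convex combination of the $y_i$. As $|y_i-a_i|=O(|\xi|)$, we get
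\[ f(x_0+\xi)\le\max_if(y_i)\le C_0|\xi|^2 \]
for some $C_0>0$.

Now take Euclidean coordinates $x=(x_1,x')$ centered at $x_0$, with $a_1$ on the $x_1$-axis. Near the origin,
\[ f(x)\le\tfrac12f(2x_1,0)+\tfrac12f(0,2x')\le2C_0|x'|^2 . \]
For $\epsilon>0$ let $P=\epsilon x_1^2+3C_0|x'|^2$. Then $f-P$ has a strict local maximum at the origin, so $w^j-\ell_0-P$ has local maxima at points tending to the origin. At these points $0<D^2w^j\le D^2P$, whence $\det D^2w^j\le2\epsilon(6C_0)^{n-1}$. For small $\epsilon$ this contradicts \eqref{low}.
\end{proof}

\end{document}
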